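\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\wt}{\widetilde}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\pth}[3]{[\,#1\,|\,#2\,|\,#3\,]}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title[pattern avoidance and normality]
{Pattern avoidance and normality of Schubert varieties in affine flag varieties}
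\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group in a characteristic dividing the order of its fundamental group. Haines, Louren\c{c}o, and Richarz showed that only finitely many Schubert varieties in the affine flag variety of $G$ are normal. We determine which ones, for every type, every isogeny class, and every parahoric level. The answer is a pattern avoidance criterion for reduced words. There is one pattern for each minuscule weight, together with four more in type $\mathrm{E}_7$.
\end{abstract}

\maketitle

Let $G$ be an almost simple algebraic group over an algebraically closed field $\kk$ of characteristic $p>0$. Its affine flag variety is the quotient of the loop group $G(\kk((t)))$ by an Iwahori subgroup $I$. The orbits of $I$ on the neutral component are indexed by the affine Weyl group $W$. The reduced closure of the orbit indexed by $w$ is the Schubert variety $S_w$.

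If $p$ does not divide the order of $\pi_1(G)$, every $S_w$ is normal, by theorems of Faltings \cite{F} and Pappas--Rapoport \cite{PR}. This fact underlies much of the theory of local models of Shimura varieties. Haines, Louren\c{c}o, and Richarz \cite{HLR} discovered that the hypothesis on $p$ is essential. Without it, all but finitely many $S_w$ fail to be normal, and these are then neither Cohen--Macaulay nor Frobenius split. Their work leaves the problem of finding the finitely many normal ones.

The case of $\PGL(2)$ is settled in \cite{HLR}. Bieker and Richarz \cite{BR} solved the problem for closures of $G(\kk[[t]])$ orbits on the affine Grassmannian, in terms of fundamental groups of Levi subgroups, and Bieker \cite{B} extended this to tamely ramified groups\footnote{Tangent spaces of these spherical Schubert varieties are also studied in \cite{BHY}.}. For split groups these results concern the $w$ which are longest in a double coset for the stabilizers of two special vertices. To our knowledge, no classification for general $w$ was available beyond rank one.

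Our approach resembles in outline the one that McGovern and Trapa \cite{MT} used for orbits of a symmetric subgroup on the flag variety. They detect singularities by a test at a closed orbit, convert the test into a short list of patterns, and then follow the effect of isogeny on the answer\footnote{Pattern criteria for smoothness and rational smoothness in affine type A are given in \cite{BC} and \cite{RS}. Our patterns are of a different kind: they are subwords of reduced words.}. In our setting isogeny is the only source of trouble, and the test at the closed orbit is supplied by \cite{HLR}. It asks whether certain central vectors of the loop algebra are tangent to a Schubert variety for the simply connected group. We show that the outcome is decided by finitely many words, each of length equal to the Coxeter number.

The main result is Theorem \ref{t:main}, which solves the problem for all $G$ and all $w$. Section \ref{s:prelim} defines the patterns and proves that avoiding them forces normality. The converse is proved one family of groups at a time, and the resulting explicit statements are Theorems \ref{t:ac}, \ref{t:so}, \ref{t:hs}, \ref{t:e6}, and \ref{t:e7}. For instance, a Schubert variety for $\PGL(n)$ with $p\mid n$ is normal exactly when its reduced word fails to contain one of the $2n$ words that go once around the affine Dynkin diagram. We do not treat twisted loop groups.

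\section{preliminaries}
\label{s:prelim}

Let $\wt G\to G$ be the simply connected cover, and let the group scheme $Z$ be its kernel. Write $P$, $Q$, and $Q^\vee$ for the weight, root, and coroot lattices. The character group $X^*(Z)$ is a quotient of $P/Q$. The Cartan subalgebra of $\Lie\wt G$ is $Q^\vee\otimes\kk=\operatorname{Hom}(P,\kk)$, and it contains
\[
\frz=\operatorname{Hom}(P/Q,\kk)\supset\Lie Z=\operatorname{Hom}(X^*(Z),\kk).
\]
We use Bourbaki's numbering of the simple roots. Let $\theta$ be the highest root, and put $\alpha_0=\delta-\theta$, $\alpha_0^\vee=-\theta^\vee$, and $\delta=\sum\delta_i\alpha_i$. A {\em word} is a sequence of nodes of the affine Dynkin diagram, and its {\em content} is the sum of the corresponding $\alpha_i$. Subwords need not be consecutive. Throughout we fix $w\in W$ and a reduced word $\bw=(i_1,\dots,i_\ell)$ for it.

Let $\wt S_w$ be the Schubert variety for $\wt G$, and let $T_w$ be its tangent space at the base point, which is the unique closed orbit. Our test for normality is the following result of \cite{HLR}.

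\begin{prop}
\label{p:hlr}
The variety $S_w$ is normal if and only if $T_w$ contains no nonzero vector $\sum_{n\geq1}z_nt^{-n}$ with all $z_n\in\Lie Z$.
\end{prop}

We recall the reason. Since $\wt S_w$ is normal, the bijective map $\wt S_w\to S_w$ is the normalization. It is an isomorphism if and only if it is injective on all tangent spaces. By equivariance it suffices to check this at the base point, where the kernel consists of the vectors in the proposition.

We now describe the patterns. A nonzero $\lambda\in P$, dominant or not, is {\em minuscule} if it pairs with every coroot to give $0$ or $\pm1$. A word $(j_1,\dots,j_m)$ {\em descends from} $\lambda$ if
\[
\br{\lambda-\alpha_{j_1}-\cdots-\alpha_{j_{s-1}},\alpha_{j_s}^\vee}=1\qquad(1\leq s\leq m).
\]
The next lemma belongs to the theory of minuscule elements and full heaps (\cite{S}, \cite{G}).

\begin{lemma}
\label{l:loops}
Let $\lambda$ be minuscule. Two words with the same content which descend from $\lambda$ differ by commuting nonadjacent nodes. Such words of content $\delta$ exist, and they are exactly the reduced words of an element $u_\lambda\in W$.
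\end{lemma}

\pf Suppose $\br{\lambda,\alpha_j^\vee}=1$. In a descending word no neighbor of $j$ can precede the first $j$, since the pairing with $\alpha_j^\vee$ would then exceed $1$. So the first $j$ can be commuted to the front, and the first assertion follows by induction.

For existence, suppose we have descended to $\mu$ and the content $\gamma\neq0$ remains. If $\gamma=\delta$, any $j$ with $\br{\mu,\alpha_j^\vee}=1$ can be used next. Otherwise $\mu-\gamma=\lambda-\delta$ has the same norm as $\mu$, so $2(\mu,\gamma)=(\gamma,\gamma)>0$, and some $j$ in the support of $\gamma$ can be used.

Finally, between two occurrences of $i$ the pairing with $\alpha_i^\vee$ rises from $-1$ to $1$. So $ii$ never appears consecutively, and $iji$ appears consecutively only if $\br{\alpha_j,\alpha_i^\vee}=-2$. The only braid moves available are therefore commutations, and Tits' solution of the word problem gives the last assertion.\qed

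\medskip
The possible first letters of $u_\lambda$ are the $j$ with $\br{\lambda,\alpha_j^\vee}=1$, and the possible last letters are those with $\br{\lambda,\alpha_j^\vee}=-1$. The collection of all $u_\lambda$ is stable under reversal, under automorphisms of the affine diagram, and under {\em rotation}, that is, moving a first letter to the end.

In type $\mathrm E_7$ we need one more element. Writing words without commas, we have
\begin{equation}
\label{e:e7words}
\begin{aligned}
u_{-\omega_7}&=0134524635\,41324567,\\
u_*&:=0134524635\,71463542.
\end{aligned}
\end{equation}
The sixteen inner letters of $u_*$ descend from $\theta$ to $\alpha_2$. A nonsimple positive root pairs with each simple coroot to give $0$ or $\pm1$. So the proof of Lemma \ref{l:loops} shows that this descending word is unique up to commutations, and that the word for $u_*$ is reduced and admits no other braid moves.

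\begin{defn}
\label{d:pattern}
The {\em patterns} are the elements $u_\lambda$ for $\lambda$ minuscule, and $\lambda$ is the {\em weight} of $u_\lambda$. In type $\mathrm E_7$ there are four more patterns, namely $u_*$, $u_*^{-1}$, and their images under the symmetry of the affine diagram. We assign them the weight $\omega_2$. We say that $w$ {\em contains} a pattern if some reduced word of the pattern is a subword of $\bw$, or equivalently if the pattern lies below $w$ in the Bruhat order. Otherwise $w$ {\em avoids} it.
\end{defn}

\begin{theorem}
\label{t:main}
The Schubert variety $S_w$ is normal if and only if the weights of the patterns avoided by $w$ generate $X^*(Z)/pX^*(Z)$.
\end{theorem}

\begin{remark}
The theorem covers every Schubert variety in every partial affine flag variety of $G$. Indeed, the projection from the full affine flag variety is smooth, and the inverse image of a Schubert variety is again one. Translation by an element of length zero in the extended affine Weyl group moves it into the neutral component.
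\end{remark}

To compute with $T_w$ we use the open cell of the affine flag variety of $\wt G$. It is identified with the group $\Omega$ of elements of $\wt G(\kk[t^{-1}])$ whose value at $t=\infty$ lies in the negative maximal unipotent subgroup. Let $e_\beta$ and $f_\beta$ be Chevalley root vectors for $\beta$ and $-\beta$. Put $f_i=f_{\alpha_i}$ for $i\neq0$ and $f_0=e_\theta t^{-1}$, and let $y_i$ be the corresponding one-parameter subgroups of $\Omega$. By the Bott--Samelson construction, the products
\begin{equation}
\label{e:product}
y_{i_1}(x_1)\cdots y_{i_\ell}(x_\ell)\qquad(x_s\in\kk)
\end{equation}
are dense in $\wt S_w\cap\Omega$. Hence a vector lies in $T_w$ if and only if it annihilates every function on $\Omega$ vanishing on these products. Define
\[
\frz_w=\{z\in\frz\;|\;\lambda(z)=0\text{ whenever $w$ avoids a pattern of weight }\lambda\}.
\]

\begin{lemma}
\label{l:necessary}
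If $\sum_{n\geq1}z_nt^{-n}\in T_w$ with all $z_n\in\frz$, then every $z_n$ lies in $\frz_w$.
\end{lemma}

\pf Let $\lambda$ be minuscule, and let $v$ be a vector of weight $-\lambda$ in a minuscule representation. For $g\in\Omega$, let $F(g)$ be the coefficient of $t^{-n}v$ in $gv$. Each $y_i(x)$ acts as $1+xf_i$. A monomial $f_{j_1}\cdots f_{j_m}$ takes $v$ to a nonzero multiple of $t^{-n}v$ only if $(j_1,\dots,j_m)$ descends from $\lambda$ and has content $n\delta$. By Lemma \ref{l:loops}, this word is $u_\lambda$ repeated $n$ times, up to commutations. If no such word is a subword of $\bw$, then $F$ vanishes on \eqref{e:product}, and differentiating gives $\lambda(z_n)=0$. This proves the lemma outside type $\mathrm E_7$.

In type $\mathrm E_7$, the word for $u_*$ in \eqref{e:e7words} is a subword of two consecutive copies of the word for $u_{-\omega_7}$. So if $z_n\neq0$ for some $n\geq2$, then $w$ contains all the patterns and there is nothing to prove. It remains to show that $\omega_2(z_1)=0$ if $w$ avoids one of the four extra patterns. The diagram symmetry is induced by an element of the adjoint loop group, which acts trivially on $\frz((t))$. We may thus assume that $w$ avoids $u_*$ or $u_*^{-1}$.

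Write $g=g_0+g_1t^{-1}+\cdots$. Then $g_0^{-1}g_1\in\Lie\wt G$, and we let $F(g)$ be the value of $\omega_2$ on its Cartan component. For the product \eqref{e:product},
\[
g_0^{-1}g_1=\sum_{i_s=0}x_s\Ad(q_s^{-1})e_\theta,
\]
where $q_s$ is the product of the factors $y_i$ with $i\neq0$ to the right of position $s$. A term contributes to $F$ only if the letters after position $s$ include a word descending from $\theta$ to $\alpha_2$, followed by the letter $2$. So $F$ vanishes on \eqref{e:product} if $w$ avoids $u_*$, and differentiating gives $\omega_2(z_1)=0$. For $u_*^{-1}$, use $g_1g_0^{-1}$ instead.\qed

\medskip
Tangent vectors will come from identities in an enveloping algebra. Let $U$ be the subring of the enveloping algebra of the rational loop algebra generated by the divided powers $f_i^{(a)}$. It contains the Kostant form of the negative part of the finite-dimensional Lie algebra. It also contains $e_{\alpha_i}t^{-1}$ for $i\neq0$. For every node $i$ we have
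\begin{equation}
\label{e:bracket}
\alpha_i^\vee t^{-1}=\pm[f_i,Y_i],
\end{equation}
where $Y_i=e_{\alpha_i}t^{-1}$ if $i\neq0$ and $Y_0=f_\theta$. Hence $Q^\vee t^{-1}\subset U$. Let $U(\bw)$ be the $\mathbb Z$-span of the monomials $f_{i_1}^{(a_1)}\cdots f_{i_\ell}^{(a_\ell)}$ with $a_s\geq0$.

\begin{prop}
\label{p:key}
Suppose $\xi\in Q^\vee$ reduces modulo $p$ to a nonzero element $z\in\frz_w$. Then $\xi t^{-1}\in U(\bw)+pU$.
\end{prop}

This is proved in Sections \ref{s:ac}--\ref{s:e7}. Its hypothesis says that $w$ contains every pattern whose weight is nonzero on $z$. Since $\frz\neq0$, the cases to consider are type $\mathrm A_{n-1}$ with $p\mid n$, types B, C, D, $\mathrm E_7$ with $p=2$, and type $\mathrm E_6$ with $p=3$.

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}, granting Proposition \ref{p:key}.}
The group $\Omega$ is defined over $\mathbb Z$, and elements of $U$ define integral distributions on it, supported at the identity. The element $\xi t^{-1}$ acts by differentiation. The monomial $f_{i_1}^{(a_1)}\cdots f_{i_\ell}^{(a_\ell)}$ sends a function to the coefficient of $x_1^{a_1}\cdots x_\ell^{a_\ell}$ in its value on \eqref{e:product}. Reducing modulo $p$, we see from Proposition \ref{p:key} that $zt^{-1}\in T_w$. As $\frz_w$ is defined over $\mathbb F_p$, it follows that $\frz_wt^{-1}\subset T_w$.

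Together with Proposition \ref{p:hlr} and Lemma \ref{l:necessary}, this shows that $S_w$ is normal if and only if $\Lie Z\cap\frz_w=0$. This is the condition in the theorem.\qed

\medskip
In types D and E we use one more tool. The preprojective algebra of the affine diagram is the complex path algebra of the doubled diagram modulo one relation at each node $i$: the sum of the paths $iji$ is zero. A {\em path} here is a word in which consecutive letters are adjacent. We consider nilpotent modules $M=\bigoplus M_i$ with $\dim M_i=\delta_i$.

Lusztig \cite{L1} attaches to each $x\in U$ of content $\delta$ a constructible function $M\mapsto x(M)$, depending linearly on $x$. For $x=f_{j_1}^{(a_1)}\cdots f_{j_m}^{(a_m)}$, the number $x(M)$ is the Euler characteristic of the variety of filtrations of $M$ whose $s$th quotient from the top has dimension $a_s$ and is concentrated at $j_s$. We need two facts from \cite[Section 2]{L2}.
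\begin{enumerate}
\item[(i)] The element $x$ is determined by its generic values on the irreducible components of the variety of nilpotent modules.
\item[(ii)] In any dimension vector, let $M$ be general in a component, and let $M'$ be the smallest submodule with $M/M'$ concentrated at $j$. Then $M'$ is general in a component, and this component together with $\dim M/M'$ determines the component of $M$.
\end{enumerate}

Define $\lambda_M\in P$ by $\br{\lambda_M,\eta}=(\eta t^{-1})(M)$ for $\eta\in Q^\vee$. Call a path {\em live} if it acts nontrivially on $M$, and {\em dead} otherwise. The next proof rests on the triangularity argument of \cite{L2}; compare also \cite{GLS}.

\begin{lemma}
\label{l:modules}
Let $\xi\in Q^\vee$ reduce to $z$. Suppose that for every $M$ with $\lambda_M(z)\neq0$, every live path is a subword of $\bw$. Then $\xi t^{-1}\in U(\bw)+pU$.
\end{lemma}

\pf Given a word $(j_1,\dots,j_m)$, filter $M$ greedily, removing at step $s$ the largest quotient concentrated at $j_s$. Say that the word {\em filters} $M$ if this process ends at zero, and let $a(M)$ be the sequence of dimensions removed. If $M$ has any filtration along the word with dimensions $a$, then the word filters $M$ and $a(M)\geq a$ lexicographically. In case of equality the filtration is the greedy one.

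By (ii), the components whose general module is filtered have distinct sequences $a(M)$. So the generic values of the monomials with these exponents form a unitriangular integer matrix on those components, and are zero on the others. Apply this first to a word long enough to filter every module. In view of (i), it shows that generic values identify the part of $U$ of content $\delta$ with the group of all integer-valued functions on the set of components. Now apply it to $\bw$. It shows that $U(\bw)$ contains every function supported on the components filtered by $\bw$.

It remains to see that $\bw$ filters $M$ if all live paths are subwords of $\bw$. The last term of the greedy filtration is spanned by the images of composite paths $\pi_1\cdots\pi_\ell$, where $\pi_s$ is any path other than the trivial path at $i_s$. If such a composite were a subword of $\bw$, then $\pi_2\cdots\pi_\ell$ would be a subword of $(i_2,\dots,i_\ell)$, and so on, until a trivial path was a subword of the empty word. Hence all these composites are dead.\qed

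\medskip
A path which is a subword of one reduced word of a pattern is a subword of all of them. We then say that it {\em occurs} in the pattern. To apply Lemma \ref{l:modules}, it suffices to show that each live path occurs in a pattern contained in $w$.

Call a node $i$ {\em internal} if the arrows into $M_i$ are jointly surjective and the arrows out of $M_i$ are jointly injective. Then no composition series begins or ends at $i$, so \eqref{e:bracket} gives
\begin{equation}
\label{e:internal}
\br{\lambda_M,\alpha_i^\vee}=0\qquad\text{if $i$ is internal.}
\end{equation}
Every arrow maps each term of a composition series into the next one. So a live path is a subword of the word of any composition series, and it visits $i$ at most $\delta_i$ times. If it visits $i$ exactly $\delta_i$ times and neither begins nor ends there, then $i$ is internal.

\section{$\PGL(n)$ and $\PSp(2n)$}
\label{s:ac}

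In these two cases only the weights $\pm\eps_i$ of the standard representation and its dual are needed. In type $\mathrm A_{n-1}$ the corresponding patterns are
\begin{equation}
\label{e:cyclic}
(i,i+1,\dots,i+n-1)\quad\text{and}\quad(i,i-1,\dots,i-n+1)\qquad(i\in\mathbb Z/n).
\end{equation}
In type $\mathrm C_n$ they are the $2n$ rotations of
\begin{equation}
\label{e:cword}
(0,1,\dots,n-1,n,n-1,\dots,1).
\end{equation}

\begin{theorem}
\label{t:ac}
Proposition \ref{p:key} holds in types $\mathrm A$ and $\mathrm C$. If $G=\SL(n)/\mu_m$ with $p\mid m$, then $S_w$ is normal if and only if $w$ avoids one of the words \eqref{e:cyclic}. If $G=\PSp(2n)$ and $p=2$, then $S_w$ is normal if and only if $w$ avoids a rotation of \eqref{e:cword}.
\end{theorem}

\pf Each of the weights $\pm\eps_i$ generates $P/Q$. So if $w$ avoids a listed word, then $\frz_w=0$, and $S_w$ is normal by Proposition \ref{p:hlr} and Lemma \ref{l:necessary}. Suppose that $w$ contains all the listed words. We show that $Q^\vee t^{-1}\subset U(\bw)$, which implies the remaining assertions.

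In type A all $\delta_i$ equal $1$. The part of $U$ of content $\delta$ is therefore spanned by monomials indexed by the acyclic orientations of the affine diagram. Fix an orientation, and assign to each node in turn its earliest occurrence in $\bw$ after the positions assigned to its predecessors. This can fail only if some directed path is not a subword of $\bw$. But every directed path is part of one of the words \eqref{e:cyclic}. So all these monomials lie in $U(\bw)$.

In type C, the coroots of the long roots $2\eps_i$ span $Q^\vee$. Up to sign, $(2\eps_i)^\vee t^{-1}$ is the commutator of
\[
(\ad f_i)^{(2)}\cdots(\ad f_{n-1})^{(2)}f_n\quad\text{and}\quad(\ad f_{i-1})^{(2)}\cdots(\ad f_1)^{(2)}f_0.
\]
These are integer combinations of divided power monomials along the words $(i,\dots,n,\dots,i)$ and $(i-1,\dots,0,\dots,i-1)$. Both concatenations of the two words are rotations of \eqref{e:cword}. So the commutator lies in $U(\bw)$.\qed

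\section{$\SO(N)$}
\label{s:so}

Let $p=2$, and let $G$ have type $\mathrm B_n$ with $n\geq3$ or type $\mathrm D_n$ with $n\geq4$. In this section $z$ is the reduction of $\xi=2\eps_1\in Q^\vee$. It spans $\Lie Z$ when $G=\SO(N)$. The minuscule weights which are nonzero on $z$ are the $2^n$ weights $\frac12(\pm1,\dots,\pm1)$, and we call the corresponding patterns {\em spin patterns}.

Arrange the nodes in $r$ {\em columns}:
\[
\begin{array}{ll}
\{0,1\},\{2\},\dots,\{n-1\},\{n\}&\text{in type $\mathrm B_n$, with $r=n$;}\\[2pt]
\{0,1\},\{2\},\dots,\{n-2\},\{n-1,n\}&\text{in type $\mathrm D_n$, with $r=n-1$.}
\end{array}
\]
A word of content $\delta$ has two letters from each column. It is a spin pattern exactly when the four letters from any two neighboring columns alternate between the two columns. To see this, follow the signs of the weight. A letter $j$ with $0<j<n$ changes $(+,-)$ to $(-,+)$ in positions $j,j+1$. The letter $0$ changes $(-,-)$ to $(+,+)$ in positions $1,2$. The letter $n$ changes a final $+$ to $-$ in type B, and a final $(+,+)$ to $(-,-)$ in type D.

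\begin{lemma}
\label{l:so}
In $U/2U$, the element $\xi t^{-1}$ is the sum of the $2^n$ monomials in the $f_i$ given by the spin patterns.
\end{lemma}

\pf We compute modulo $2$. For $2\leq j\leq r$, consider the alternating words on the first $j$ columns, up to commutations, with the two letters from column $j$ left blank. Let $A$ and $B$ be elements of $U$ involving only nodes $i\geq j$. Let $L_j(A\otimes B)$ be the sum of the corresponding products, with $A$ in the first blank and $B$ in the second. For instance,
\[
L_2(A\otimes B)=f_0Af_1B+Af_0Bf_1+f_1Af_0B+Af_1Bf_0.
\]
Suppose $j<r$, and let $\sigma=\sum A\otimes B$ involve only nodes $i>j$ and satisfy $\sum AB=0$. Then
\begin{equation}
\label{e:peel}
\sum L_j([f_j,A]\otimes[f_j,B])=L_{j+1}(\sigma)+\sum A\,L_j(f_j\otimes f_j)\,B.
\end{equation}
Indeed, $A$ and $B$ commute with all $f_i$ for $i<j$. The terms $f_jA\otimes f_jB$ and $Af_j\otimes Bf_j$ together give $L_{j+1}(\sigma)$. The terms $f_jA\otimes Bf_j$ contain $\sum AB$ as a factor. The terms $Af_j\otimes f_jB$ give the last sum.

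We claim that
\begin{equation}
\label{e:vanish}
L_j(Y\otimes Y)=0\qquad\text{for }Y=f_{\eps_j-\eps_i},\quad 2\leq j<r,\quad j<i\leq n.
\end{equation}
For $j=2$, the relation $(\ad Y)^2f_s=0$ in characteristic zero gives $Yf_sY=[f_s,Y^{(2)}]$ modulo $2$ for $s=0,1$. Since $f_0$ and $f_1$ commute,
\[
L_2(Y\otimes Y)=[f_0,[f_1,Y^{(2)}]]+[f_1,[f_0,Y^{(2)}]]=0.
\]
The step from $j$ to $j+1$ follows from \eqref{e:peel}, because $Y^2=2Y^{(2)}=0$. In particular $L_j(f_j\otimes f_j)=0$, so the last sum in \eqref{e:peel} always vanishes.

Now put $\sigma_j=f_{\eps_j}\otimes f_{\eps_j}$ in type B, and
\[
\sigma_j=f_{\eps_j+\eps_n}\otimes f_{\eps_j-\eps_n}+f_{\eps_j-\eps_n}\otimes f_{\eps_j+\eps_n}
\]
in type D. Each $\sigma_j$ has product zero, so \eqref{e:peel} gives $L_2(\sigma_2)=\cdots=L_r(\sigma_r)$. The last expression is the sum over the spin patterns.

On the other hand, $\xi$ is the coroot of $\eps_1$ in type B, and the sum of the coroots of $\eps_1\pm\eps_n$ in type D. Writing $\sigma_2=\sum A\otimes B$, we obtain
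\[
\xi t^{-1}=\sum\bigl([f_0,A][f_1,B]+[f_1,A][f_0,B]\bigr).
\]
On expanding, the terms containing $\sum AB$ vanish, and $Af_0f_1B$ cancels $Af_1f_0B$. What remains is $L_2(\sigma_2)$.\qed

\begin{theorem}
\label{t:so}
Proposition \ref{p:key} holds for the element $z$ above. Let $p=2$, and let $G$ be $\SO(2n+1)$, $\SO(2n)$, or $\PSO(2n)$, with $n$ odd in the last case. Then $S_w$ is normal if and only if $w$ avoids a spin pattern.
\end{theorem}

\pf The first assertion follows from Lemma \ref{l:so}. For each of the listed groups $\Lie Z=\kk z$, so the argument for Theorem \ref{t:main} gives the second.\qed

\section{half-spin groups and $\PSO(4m)$}
\label{s:hs}

Let $p=2$, and let $G$ have type $\mathrm D_n$ with $n\geq4$ even. The patterns fall into three families, according to the class of their weight in $P/Q\simeq\mathbb Z/2\times\mathbb Z/2$. Two families consist of spin patterns. The third consists of the {\em vector patterns}, which are the rotations, up to commutations, of
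\begin{equation}
\label{e:vector}
(0,1,2,\dots,n-2,n-1,n,n-2,\dots,2).
\end{equation}
We call $\{0,1\}$ and $\{n-1,n\}$ the {\em forks}, and the other nodes {\em middle} nodes. Interchanging the two nodes of one fork interchanges the two families of spin patterns.

\begin{theorem}
\label{t:hs}
Proposition \ref{p:key} holds in type $\mathrm D$. Let $p=2$ and let $n$ be even. If $G$ is a half-spin group, then $S_w$ is normal if and only if $w$ avoids a pattern whose weight is not a character of the maximal torus of $G$. If $G=\PSO(2n)$, then $S_w$ is normal if and only if $w$ avoids patterns from at least two of the three families.
\end{theorem}

\pf The last two assertions follow from the first. By Theorem \ref{t:so}, we may assume that $n$ is even and that $z$ is one of the two nonzero $\mathbb F_2$-points of $\frz$ not treated there. Then $w$ contains all vector patterns and one family of spin patterns. We apply Lemma \ref{l:modules}. Let $\lambda_M(z)\neq0$ and let $\pi$ be a live path.

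For a middle node $s$, let $\nu_s$ be the sum of the loops $sts$ with $t$ in the preceding column. By the relation at $s$, it is also minus the sum with $t$ in the following column. Hence $\nu$ commutes, up to sign, with the arrows between middle nodes. A live path visits a fork node at most once and a middle node at most twice. So two successive loops at one node are dead.

Call a loop $sts$ in $\pi$ {\em movable} if $t$ is a middle node, or if $t$ lies in a fork and the loop is immediately preceded or followed by the other node of that fork. Replacing a movable loop by $\pm\nu_s$ does not change the action of $\pi$.

Suppose first that $\pi$ has no movable loop. Then either $\pi$ is the path of three nodes joining the two ends of one fork, or it travels back and forth along the diagram, turning only at fork nodes. By the bound on visits, it makes at most one round trip. In both cases it occurs in a vector pattern.

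Now suppose that $\pi$ has a movable loop $sts$, and let $\rho$ be the path left after removing it. If $\rho$ contained another loop, we could slide $\nu$ up to the nearest one, and $\pi$ would be dead. So $\rho$ has no backtracking. Nor can $\rho$ join the two nodes of one fork, since expanding $\nu$ through that fork would produce only paths visiting a fork node twice. Thus $\rho$ moves monotonically through the columns.

Choose a spin pattern as follows. Whenever $\rho$ steps from one column to another, let the four letters of those two columns begin with the former. Then $\pi$ occurs in the pattern, for a suitable order of the two letters in each fork. Indeed, use the first letter of each column up to $s$, then the letter of the column of $t$ lying between the two occurrences of $s$, and then the second letter of each column from $s$ on.

If $\rho$ does not join the two forks, then $\pi$ misses one fork. Interchanging the nodes of that fork shows that $\pi$ occurs in spin patterns of both families.

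Finally, suppose $\rho$ runs from a node $i$ of one fork to a node $j$ of the other. Our pattern $u_\lambda$ then has unique first letter $i$ and unique last letter $j$, so $\lambda$ vanishes on all other simple coroots. Sliding $\nu$ along $\rho$ produces live paths from $i$ to $j$ which visit any given middle node twice, or either remaining fork node once. Thus all nodes but $i$ and $j$ are internal. By \eqref{e:internal}, $\lambda_M$ is an integer multiple of $\lambda$. Therefore $\lambda(z)\neq0$, and $w$ contains $u_\lambda$.\qed

\section{$\mathrm E_6$}
\label{s:e6}

We begin with notation that will also serve for $\mathrm E_7$. The affine diagram has a branch node $c$ and three arms $a,b,d$. The nodes of an arm $x$ are $x_1,x_2,\dots$, numbered outward from $x_0=c$. We also write $x$ for the loop $cx_1c$, so that the relation at $c$ reads $a+b+d=0$.

A {\em flip} interchanges $x_jx_{j+1}x_j$ and $x_jx_{j-1}x_j$ in a path, where $j\geq1$. It changes the action of the path only by a sign. If $x_j$ is the end of its arm, then $x_jx_{j-1}x_j$ is dead.

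Flip a live path toward $c$ as long as possible. If the result misses $c$, it is either a straight path or, in $\mathrm E_7$, the path $x_2x_1x_2$. These paths and their flips occur in the patterns displayed below, up to symmetry, so we disregard them. Otherwise the result has the form
\[
\pth{x^k}{s_1\cdots s_m}{y^l}.
\]
This denotes the path which goes straight from $x_k$ to $c$, performs the loops $s_1,\dots,s_m$, and goes straight out to $y_l$. We call $x^k$ the {\em entry} and $y^l$ the {\em exit}. Either may be absent.

\begin{lemma}
\label{l:paths}
Suppose $\pth{x^k}{s_1\cdots s_m}{y^l}$ is live.
\begin{enumerate}
\item[(a)] In the string $x^ks_1\cdots s_my^l$, the number of consecutive occurrences of a letter is at most the length of its arm.
\item[(b)] We have $m\leq\delta_c-1$. If equality holds, there are sets $\Gamma_j\ni s_j$, each with at least two arms, such that the path stays live when each $s_j$ is replaced by any element of $\Gamma_j$.
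\item[(c)] If $m=\delta_c-1$ and both the entry and the exit are present, then each $\Gamma_j$ has two elements, and each arm $s$ appears exactly $\delta_{s_1}$ times in the list $x,\Gamma_1,\dots,\Gamma_m,y$. Here $s_1$ denotes the first node of the arm $s$.
\end{enumerate}
\end{lemma}

\pf Flipping outward moves a run of $r$ equal letters out to the $r$th node of the arm. If the arm is too short, we reach a dead path first. This gives (a).

The bound in (b) is the bound on visits to $c$. Suppose equality holds, and fix a composition series. It induces a complete flag in $M_c$ for which the three loops are strictly triangular. Let $\Gamma_j$ consist of the loops which induce a nonzero map from the $j$th quotient of the flag to the next. This set contains $s_j$, and it has a second element because $a+b+d=0$. Changing $s_j$ within $\Gamma_j$ multiplies the product of the $m$ loops by a nonzero scalar.

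In the word of the composition series, the first node of each arm in $\Gamma_j$ appears between the $j$th and $(j+1)$st letters $c$. In case (c), $x_1$ also appears before the first $c$, and $y_1$ after the last. This accounts for at least $2m+2=2\delta_c$ neighbors of $c$, which is all that a word of content $\delta$ has.\qed

\medskip
The letters $c$ cut a word into gaps. The {\em shape} of the word records which nodes $x_1$ lie in each gap. Each inner gap is one {\em slot}, written in parentheses. An outer gap $x_k\cdots x_1$ or $x_1\cdots x_k$ is written as $k$ slots, each holding $x$.

We say that $\pth{x^k}{s_1\cdots s_m}{y^l}$ can be {\em read} from a shape if the letters of $x^ks_1\cdots s_my^l$ can be picked in order from distinct slots, subject to three conditions. The loops come from parentheses. The last letter of the entry and the first letter of the exit come from parentheses or from the slots next to them. Equal consecutive letters come from consecutive slots.

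In each word displayed below, two letters $x_1$ in consecutive gaps have an $x_2$ between them, and two letters $x_2$ belonging to one run of slots have an $x_3$ between them. Consequently, a path which can be read from the shape occurs in the pattern, and so do all its flips and their subpaths.

Now let $G$ have type $\mathrm E_6$ and $p=3$. The arms have length two, with $\delta_c=3$, $\delta_{x_1}=2$, and $\delta_{x_2}=1$. Writing nodes in place of simple coroots, $\frz$ is spanned by $(2x_1+x_2)-(2y_1+y_2)$ for any two arms $x\neq y$. All $54$ minuscule weights are nonzero on this element. Two of the patterns, with their shapes, are
\[
\begin{array}{lll}
\text{(I)}&a_2a_1\;c\;b_1d_1d_2\;c\;a_1d_1\;c\;b_1b_2&\qquad aa(bd)(ad)bb,\\[2pt]
\text{(II)}&a_1\;c\;b_1b_2a_2a_1\;c\;b_1d_1d_2\;c\;d_1&\qquad a(ab)(bd)d.
\end{array}
\]
The first descends from the minuscule weight with value $1$ at $a_2$, value $-1$ at $b_2$, and value $0$ at the other nodes. The second is a rotation of the first.

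\begin{theorem}
\label{t:e6}
Proposition \ref{p:key} holds in type $\mathrm E_6$. If $G$ is adjoint of type $\mathrm E_6$ and $p=3$, then $S_w$ is normal if and only if $w$ avoids one of the $54$ patterns.
\end{theorem}

\pf By Lemma \ref{l:modules}, it suffices to show that if $\lambda_M(z)\neq0$, then each live path occurs in some pattern. We work up to reversal and permutations of the arms.

Suppose $m=2$ and both the entry and the exit are present. By Lemma \ref{l:paths}(c), the list $x,\Gamma_1,\Gamma_2,y$ is one of
\[
a(bd)(ad)b,\qquad a(ab)(bd)d,\qquad a(bd)(bd)a.
\]
In the first case the path is read from (I). In the second, Lemma \ref{l:paths}(a) and (b) force $k=l=1$, and it is read from (II). In the third, $\pth{a^k}{bb}{a^l}$, $\pth{a^k}{dd}{a^l}$, and their flips are live. So all nodes of the arms $b$ and $d$ are internal, and $\lambda_M(z)=0$, contrary to assumption.

In the remaining cases we use Lemma \ref{l:paths}(a) and the fact that the end of an arm is visited at most once. They leave only subpaths of
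\begin{gather*}
\pth{a^2}{bd}{},\quad\pth{a^2}{ba}{},\quad\pth{a^2}{dd}{},\\
\pth{a^2}{d}{b^2},\quad\pth{a^2}{}{b^2},\quad\pth{a}{ab}{}.
\end{gather*}
The first five are read from (I) and the last from (II).\qed

\section{$\mathrm E_7$}
\label{s:e7}

Let $G$ have type $\mathrm E_7$ and $p=2$. We keep the notation of Section \ref{s:e6}, with $c=4$, $(a_1,a_2,a_3)=(3,1,0)$, $(b_1,b_2,b_3)=(5,6,7)$, and $d_1=2$. The coefficients of $\delta$ are $4$ at $c$, $2$ at $d_1$, and $3,2,1$ along each long arm. The space $\frz$ is spanned by
\begin{equation}
\label{e:z7}
z=d_1+a_1+a_3=d_1+b_1+b_3,
\end{equation}
and the weights of all $60$ patterns are nonzero on $z$. We use the following four.
\[
\begin{array}{lll}
\text{(I)}&a_3a_2a_1\;c\;b_1d_1\;c\;b_2a_1b_1\;c\;a_2a_1d_1\;c\;b_1b_2b_3&\quad aaa(bd)(ab)(ad)bbb,\\[2pt]
\text{(II)}&a_1\;c\;a_2a_1d_1\;c\;b_1b_2b_3a_3a_2a_1\;c\;b_1d_1\;c\;b_2b_1&\quad a(ad)(ab)(bd)b,\\[2pt]
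\text{(III)}&a_2a_1\;c\;b_1b_2b_3a_3a_2a_1\;c\;b_1d_1\;c\;b_2a_1b_1\;c\;d_1&\quad aa(ab)(bd)(ab)d,\\[2pt]
\text{(IV)}&a_3a_2a_1\;c\;b_1d_1\;c\;b_2a_1b_1b_3a_2\;c\;b_2a_1b_1\;c\;d_1&\quad aaa(bd)(ab)(ab)d.
\end{array}
\]
Here (I) and (IV) are the two words in \eqref{e:e7words}, while (II) and (III) are rotations of (I). (In (II) the last $b_2$ commutes into the preceding gap.)

\begin{lemma}
\label{l:e7}
If a path $\pth{x^k}{s_1s_2}{y^l}$ with $k,l\geq2$ is live, then $\lambda_M(z)=0$.
\end{lemma}

\pf We may assume $x=a$, and then $y$ is $a$ or $b$. Choose a vector at the start of the path and a linear form at its end which give the path a nonzero value. For a string $\omega$ of loops, let $\br\omega$ be the corresponding value of $\pth{a^k}{\omega}{y^l}$. Since $d=-a-b$ and $dd$ is dead,
\begin{equation}
\label{e:dd}
aa+ab+ba+bb=0
\end{equation}
as operators on $M_c$. Moreover $\br{aa}$, $\br{ab}$, $\br{ba}$, and $\br{bb}$ are not all zero.

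Suppose $y=a$. If the first or last loop is $a$, a flip gives a path visiting $a_2$ three times. So $\br{aa}=\br{ab}=\br{ba}=0$. Then \eqref{e:dd} gives $\br{bb}=0$, a contradiction.

So $y=b$. By Lemma \ref{l:paths}(a), $\br\omega=0$ whenever $\omega$ begins with $aa$ or ends with $bb$. Hence $\br{ab}=-\br{ba}\neq0$, and Lemma \ref{l:paths}(a) gives $k=l=2$. By \eqref{e:internal} and \eqref{e:z7}, it is enough to show that $a_3$, $d_1$, and $a_1$ are internal. For $a_3$, note that two flips of $\pth{a^2}{ab}{b^2}$ produce a visit to it.

For the other two nodes consider the matrices
\[
\begin{pmatrix}\br{db}&\br{d}\\ \br{adb}&\br{ad}\end{pmatrix},
\qquad
\begin{pmatrix}\br{ab}&\br{b}&\br{\ }\\ \br{aab}&\br{ab}&\br{a}\\ \br{baab}&\br{bab}&\br{ba}\end{pmatrix}.
\]
The first pairs two vectors arriving in $M_{d_1}$ along arrows with two linear forms factoring through arrows out of $M_{d_1}$. The second does the same for $M_{a_1}$. Its rows correspond to the visits to $a_1$ on entry, during an initial loop $a$, and during a loop $a$ which follows an initial loop $b$.

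The diagonal entries are nonzero, since $\br{db}=\br{ad}=-\br{ab}$. The entries below the diagonal vanish. Indeed $\br{aab}=0$, and $\br{baab}=0$ because that path visits $c$ five times. Also $\br{adb}=-\br{aab}-\br{abb}=0$, and \eqref{e:dd} gives
\[
\br{bab}=-\br{aab}-\br{abb}-\br{bbb}=0.
\]
So the ranks of the two matrices are $\dim M_{d_1}$ and $\dim M_{a_1}$, and both nodes are internal.\qed

\begin{theorem}
\label{t:e7}
Proposition \ref{p:key} holds in type $\mathrm E_7$. If $G$ is adjoint of type $\mathrm E_7$ and $p=2$, then $S_w$ is normal if and only if $w$ avoids one of the $60$ patterns.
\end{theorem}

\pf Let $\lambda_M(z)\neq0$. We show that each live path $\pth{x^k}{s_1\cdots s_m}{y^l}$ occurs in some pattern, working up to reversal and the interchange of $a$ and $b$. We have $m\leq3$.

We first record the paths without exit that can be read from (I)--(IV). A pair of parentheses stands for any one of the letters inside.
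\begin{equation}
\label{e:list}
\begin{gathered}
\pth{a^3}{(bd)(ab)(abd)}{},\qquad\pth{a^2}{(ab)(bd)(ab)}{},\qquad\pth{a}{(ad)(ab)(bd)}{},\\
\pth{d}{s_1s_2s_3}{}\quad\text{with no two consecutive letters $d$ in $ds_1s_2s_3$.}
\end{gathered}
\end{equation}
The last family comes from the reversals of (III) and (IV) and their images under the interchange of $a$ and $b$.

\smallskip
{\em Case 1: $m=3$, and both the entry and the exit are present.} By Lemma \ref{l:paths}, the list $x,\Gamma_1,\Gamma_2,\Gamma_3,y$ contains $a$ and $b$ three times each, and it contains $d$ in two nonadjacent places. So it is one of
\begin{gather*}
a(bd)(ab)(ad)b,\qquad a(ad)(ab)(bd)b,\qquad a(ab)(bd)(ab)d,\\
a(bd)(ab)(ab)d,\qquad a(bd)(ab)(bd)a,\qquad d(ab)(ab)(ab)d.
\end{gather*}
In the first four cases, Lemma \ref{l:paths}(a) and (b) bound $k$ and $l$ so that the path is read from (I), (II), (III), and (IV), respectively. In the fifth, $\pth{a^k}{bbb}{a^l}$, $\pth{a^k}{dbd}{a^l}$, and their flips show that $d_1$, $b_1$, and $b_3$ are internal. In the sixth, $\pth{d}{aaa}{d}$, $\pth{d}{bbb}{d}$, and their flips show that all nodes but $d_1$ are internal, so $\lambda_M=0$. Both contradict $\lambda_M(z)\neq0$.

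\smallskip
{\em Case 2: $m=3$, and the exit is absent.} If the entry is $d$ or is absent, Lemma \ref{l:paths}(a) shows that the path is a subpath of one in \eqref{e:list}. So let the entry be $a^k$, and use Lemma \ref{l:paths}(a) and (b). If $a\notin\Gamma_1$, then $\Gamma_1=\{b,d\}$ and $\Gamma_2=\{a,b\}$. If $a\in\Gamma_1$ and $a\notin\Gamma_2$, then $k\leq2$, $\Gamma_2=\{b,d\}$, and $\Gamma_1=\Gamma_3=\{a,b\}$. If $a\in\Gamma_1\cap\Gamma_2$, then $k=1$, $\Gamma_3=\{b,d\}$, and $\Gamma_2=\{a,b\}$. In each case the path is a subpath of one in the first line of \eqref{e:list}.

\smallskip
{\em Case 3: $m\leq2$, and the exit is absent or has $l=1$.} Complete the exit, if there is one, to a loop. Then add an entry of length one if there is none, and append loops $a$ or $b$ until there are three. Choose each added letter different from its neighbor. The resulting string still satisfies the bound in Lemma \ref{l:paths}(a). Comparing with \eqref{e:list}, we find that it gives a subpath of a path listed there, unless it equals $a^kabd$ with $k\leq2$ or begins with $a^3bd$.

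In the first event our path is $\pth{a^k}{ab}{d}$, which is read from (III). In the second, either it is $\pth{a^3}{b}{d}$, which is read from (IV), or its first two loops are $b$ and $d$. The latter is impossible. The loop $a$ is dead after the entry $a^3$, so there $bd$ acts as $-dd=0$.

\smallskip
{\em Case 4: $m\leq2$ and $k,l\geq2$.} Lemma \ref{l:e7} excludes $m=2$. Lemma \ref{l:paths}(a) and the bound on visits to the ends of the arms leave only subpaths of
\[
\pth{a^3}{}{b^3},\quad\pth{a^3}{d}{b^3},\quad\pth{a^3}{b}{a^2},\quad\pth{a^3}{d}{a^2},\quad\pth{a^3}{b}{b^2}.
\]
The first four are read from (I) and the last from (IV).

\smallskip
Lemma \ref{l:modules} now applies. This completes the proof of Proposition \ref{p:key}, and with it the proof of Theorem \ref{t:main}.\qed

\section{examples}
\label{s:examples}

For a node $i$, write $W_{\hat\imath}$ for the finite subgroup of $W$ generated by the other simple reflections.

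Take $G=\PGL(2)$ and $p=2$. The patterns are $01$ and $10$, so $S_w$ is normal exactly when its dimension is at most two. This agrees with \cite{HLR}.

For $G=\PGL(3)$ and $p=3$, the patterns are the six orderings of $0,1,2$. A word containing all six has at least seven letters, so every Schubert variety of dimension at most six is normal. The reduced word $1210121$ contains all six, and it gives a nonnormal Schubert variety of dimension seven.

In any type, each pattern uses the letter $0$ once. Hence the longest element of $W_{\hat0}s_0W_{\hat0}$ contains every pattern. We recover the result of \cite{HLR} that the quasi-minuscule Schubert variety in the affine Grassmannian is not normal when $p$ divides the order of $\pi_1(G)$.

\begin{example}
In type A, Theorem \ref{t:ac} gives the same answer for all groups whose fundamental group has order divisible by $p$. This is not so in type $\mathrm D_4$ with $p=2$. Let $w$ be the longest element of $W_{\hat0}\,s_0s_2s_1\,W_{\hat1}$. Every spin pattern lies in this double coset or in the trivial one, so $w$ contains them all. The vector pattern $023421$ is the shortest element of its double coset and is longer than $s_0s_2s_1$, so $w$ avoids it. Thus $S_w$ is normal for both half-spin groups, but not for $\SO(8)$ or $\PSO(8)$.
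\end{example}

\begin{example}
The minuscule patterns alone do not suffice in type $\mathrm E_7$. Let $w$ be the longest element of $W_{\hat2}\,s_2s_4s_3s_5s_4s_2\,W_{\hat2}$. Every $u_\lambda$ is obtained from the word (I) of Section \ref{s:e7} by rotations and commutations. The only letters which cannot be commuted out from between its two occurrences of $2$ are $4354$. So all $56$ elements $u_\lambda$ lie in this double coset, and $w$ contains them. The shortest element in the double coset of $u_*$ is $24351463542$, of length eleven, so $w$ avoids $u_*$. Hence $S_w$ is normal for the adjoint group in characteristic two, although $w$ contains every $u_\lambda$.
\end{example}

\end{document}
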